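\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\mathrm D}\renewcommand{\L}{\mathrm L}\renewcommand{\H}{\mathrm H}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Ord}{Ord}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\diag}{diag}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\title[Derived Jacquet Modules]{Derived Jacquet Modules of Admissible Representations in Natural Characteristic}
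\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study which complexes occur as derived Jacquet modules of admissible mod $p$ representations. Let $F\neq\QQ_p$ be a $p$-adic field without non-trivial $p$-th roots of unity. We classify the Jacquet modules of the cuspidal admissible representations of $\PGL_2(F)$: they are the admissible complexes in the intermediate degrees on which the filtration of Heyer's Geometrical Lemma splits. For every reductive group we show that the derived Jacquet functor preserves Tate cohomology at suitable elements of order $p$. This gives a further constraint when $F$ contains the $p$-th roots of unity.

We then show that higher Jacquet modules of irreducible supersingular representations of $\PGL_2(F)$ contain every character in every intermediate degree and have unbounded length. Non-zero ones exist for every isotropic, simply connected, almost simple group other than, possibly, the split groups over $\QQ_p$.
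\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{History and motivation}
Let $F/\QQ_p$ be an extension of degree $d$, let $G$ be the group of $F$-points of a connected reductive group, and let $P=MN$ be a parabolic subgroup. We consider smooth representations over $k=\ol\FF_p$. Heyer \cite{He1} constructed the derived Jacquet functor $\L(N,-)\colon\D(G)\to\D(M)$, the left adjoint of parabolic induction $i_P^G$. His Geometrical Lemma \cite{He2} describes its values on induced representations.

By \cite{AHHV}, the irreducible admissible representations are built by parabolic induction from supersingular ones. For supersingular $V$, the complex $\L(N,V)$ has no cohomology in the extreme degrees $0$ and $-\dim N$. For $\GL_2(\QQ_p)$ it therefore vanishes. On the other hand, Hu and Wang \cite{HW} found non-split extensions of supersingular representations by principal series for $\GL_2(F)$ with $F\neq\QQ_p$ unramified, and these force $\L^{-1}(N,V)\neq0$. In the introduction of \cite{He2}, Heyer asks what should be expected of the intermediate degrees.

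We answer this for admissible representations of $\PGL_2(F)$ when $\mu_p(F)=1$, and we obtain partial answers for irreducible representations and for other groups.

\subsection{Main results}
First let $G=\PGL_2(F)$, with Borel subgroup $B=TU$. For $Y\in\D(T)$, the Geometrical Lemma gives a distinguished triangle
\begin{equation}\label{eq:GL}
Y^\sharp[d]\longrightarrow\L(U,i_B^GY)\xrightarrow{\ \epsilon\ }Y\xrightarrow{\ \nu_Y\ }Y^\sharp[d+1].
\end{equation}
Here $Y^\sharp$ is the Weyl conjugate of $Y$, twisted by the mod $p$ cyclotomic character $\varepsilon_F$ of $T\cong F^\times$.

\begin{thmintro}[\S\ref{ss:proof}]\label{thm:1}
Assume $d\ge2$ and $\mu_p(F)=1$. Let $Y\in\D(T)$ have admissible cohomology, concentrated in degrees $[-d,0]$. Consider the conditions:
\begin{enumerate}[label=(\alph*)]
\item $Y\cong\L(U,V)$ for an admissible representation $V$ of $G$;
\item $Y\cong\L(U,C)$ for some complex $C\in\D(G)$;
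\item $\nu_Y=0$.
\end{enumerate}
Then (a)$\iff$(b)$\implies$(c). If the cohomology of $Y$ lies in $d-1$ consecutive degrees, all three conditions are equivalent.
\end{thmintro}

An admissible $V$ is left and right cuspidal in the sense of \cite{He2} exactly when $\L(U,V)$ lies in the $d-1$ degrees $[1-d,-1]$. Thus (c) classifies the Jacquet modules of these representations. Condition (c) holds whenever $Y$ and $Y^\sharp$ have no character in common. For instance, a single character $\chi$ with $\chi^2\neq\varepsilon_F$, placed in any intermediate degree, is the entire Jacquet module of a cuspidal admissible representation. So the Weyl symmetry known for complex representations is absent.

The hypothesis on roots of unity cannot be dropped. The reason is the following result, valid for every reductive group.

\begin{thmintro}[Theorem~\ref{thm:smith}]\label{thm:2}
Let $\sigma\in M$ have order $p$ and no non-zero fixed vector on $\Lie N$. For every smooth representation $V$ of $G$, the canonical map $V\to\L(N,V)$ induces an isomorphism on Tate cohomology:
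\[
\widehat\H^*(\sigma,V)\xrightarrow{\ \cong\ }\widehat\H^*\bigl(\sigma,\L(N,V)\bigr).
\]
\end{thmintro}

If $G=\PGL_2(F)$ and $\mu_p(F)\ne1$, the left-hand side carries an action of the normalizer of $T$, so part of the Weyl symmetry returns (Corollary~\ref{cor:smith}).

Our last result concerns irreducible representations.

\begin{thmintro}[Theorems~\ref{thm:every}, \ref{thm:unbounded} and~\ref{thm:general}]\label{thm:3}
Below, $V$ stands for an irreducible admissible supersingular representation of $G$.
\begin{enumerate}[label=(\alph*)]
\item Let $G=\PGL_2(F)$ with $\mu_p(F)=1$. For each character $\chi$ of $T$ and each $0<j<d$, there is a $V$ such that $\chi$ is a subquotient of $\L^{-j}(U,V)$.
\item Let $G=\PGL_2(F)$ with $d\geq2$ and $p$ odd. For each $m$, there is a $V$ such that $\L^{-1}(U,V)$ has at least $m$ distinct characters as subquotients.
\item Let $G$ be isotropic, simply connected and almost simple. If $F=\QQ_p$, assume that $G$ is not split. Then $\L^{-1}(N,V)\neq0$ for some $V$ and some maximal parabolic subgroup $MN$.
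\end{enumerate}
\end{thmintro}

These results do not settle Heyer's question completely. We do not prove that $V$ in Theorem~\ref{thm:1} can be chosen irreducible, we do not decide whether $\L(N,-)$ preserves finite length, and we obtain no classification in higher rank.

To prove Theorem~\ref{thm:1}, we start from $i_B^GY$, whose Jacquet module is the sum of $Y$ and an unwanted term. A finite part of the cobar construction moves this term to a very negative degree. We then remove it using representations that are injective over compact subgroups. Such representations were constructed by Breuil--Pa\v sk\=unas \cite{BP} and Emerton--Pa\v sk\=unas \cite{EP}. The additional point here is that their ordinary part can be kept minimal (Proposition~\ref{prop:hull}).

Theorem~\ref{thm:2} adapts the localization argument for Farrell cohomology \cite[Ch.~X]{Br}. For Smith theory with coefficients of characteristic $\neq p$, see \cite{TV}. Theorem~\ref{thm:3}(b) varies the gluing in an amalgam, as in \cite{BP,Hu}, and relies on the theorem of Schraen \cite{Schr} and Wu \cite{Wu} on infinite presentation. The use of cocompact lattices to produce supersingular representations, as in part (c), comes from \cite{HKV}.

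\subsection{Organization of the paper}
Section~\ref{s:prelim} collects the facts we use about $\L(N,-)$. Theorem~\ref{thm:1} is proved in \S\ref{s:real}, Theorem~\ref{thm:2} in \S\ref{s:tate}, and Theorem~\ref{thm:3} in \S\ref{s:appl}.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation and conventions}
Let $\mathcal O$, $\varpi$ and $\FF_q$ be the ring of integers, a uniformizer and the residue field of $F$. The coefficient field is $k=\ol\FF_p$. This section and \S\S\ref{ss:setup}--\ref{ss:hull} are also valid over any subfield containing $\FF_q$, which will be used in \S\ref{ss:unbounded}.

Representations are smooth, $\Ext$-groups are taken in the smooth category, and $\dim$ of a group is its dimension over $\QQ_p$. A complex is called \emph{admissible} if it is bounded with admissible cohomology. The admissible representations form a Serre subcategory. Each of them is artinian, since its dual is a noetherian Iwasawa module. A \emph{constituent} is an irreducible subquotient.

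We often use the following consequence of truncation. For bounded complexes $X$ and $X'$, one has $\Hom(X,X'[s])=0$ provided that $\Ext^{s+x-y}(\H^xX,\H^yX')=0$ for all $x,y$.

\subsection{Jacquet modules and ordinary parts}
\subsubsection{}\label{sss:formula}
Let $P=MN$ and $n=\dim N$. Choose a compact open subgroup $N_0\le N$ and a central $z\in M$ which contracts $N$ and satisfies $zN_0z^{-1}\subseteq N_0$. Let $\varphi$ be the Hecke operator of $z$ on $\H^j(N_0,V)$. In degree zero, $\varphi(v)=\sum_{x\in N_0/zN_0z^{-1}}xzv$. By \cite[Theorem~2]{He1}, there is a character $\delta$ of $M$ with
\begin{equation}\label{eq:formula}
\L^{j-n}(N,V)\cong\delta\otimes\varinjlim_\varphi\H^j(N_0,V).
\end{equation}
Hence $\L(N,-)$ has amplitude $[-n,0]$, and its cohomology functors commute with filtered colimits. The functor $\L^0(N,-)$ takes $N$-coinvariants.

If $V$ is admissible, then $\varphi$ is locally finite, and the colimit is Emerton's $\H^j\Ord_PV$, which is admissible. See \cite{Em2}, and \cite[\S6]{HSS} and \cite[Theorem~A]{HMS} for general coefficient fields. On admissible representations, $\Ord_P$ is right adjoint to $i_{\ol P}^G$ and the unit is an isomorphism \cite{Em1,AHV}.

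\subsubsection{}\label{sss:GL}
Let $P=MN$ and $Q=LU$ be semistandard. The Geometrical Lemma \cite[Theorem~1]{He2} says that $\L(N,i_Q^G-)$ has a finite filtration with graded pieces
\[
i^M_{w^{-1}Qw\cap M}\bigl(\omega_w\otimes w_*^{-1}\L(L\cap wNw^{-1},-)\bigr),\qquad w\in Q\backslash G/P.
\]
Here $\omega_w$ is a character in degree $-\dim(w^{-1}\ol Uw\cap N)$. Moreover, $\L(N,V)=V$ if $N$ acts trivially on $V$ \cite[Example~3.4.24]{He1}.

\begin{lem}\label{lem:dev}
Let $\Phi$ be a half exact functor between categories of smooth representations which commutes with filtered colimits. Let $V$ be admissible. Then each constituent $\tau$ of $\Phi(V)$ is a constituent of $\Phi(\pi)$ for some constituent $\pi$ of $V$.
\end{lem}
\begin{proof}
Take $V'\subseteq V$ minimal such that $\tau$ is a constituent of $\Phi(V')$. Now $\tau$ is a quotient of a cyclic subrepresentation of $\Phi(V')$, whose generator comes from a finitely generated subrepresentation of $V'$. By minimality, $V'$ is finitely generated. So it has a maximal proper subrepresentation $V''$, and $\pi=V'/V''$ works.
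\end{proof}

\begin{defn}
A representation is \emph{locally injective} if it is admissible and its restriction to each compact open subgroup is injective.
\end{defn}

Its restriction to every compact subgroup is then injective as well.

\begin{lem}\label{lem:inj}
If $\Omega$ is locally injective, then $\L(N,\Omega)$ is concentrated in degree $-n$, and $\L^{-n}(N,\Omega)$ is a locally injective representation of $M$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{eq:formula}. Given a compact open $M_0\le M$, choose $N_0$ normalized by $M_0$. Then $\Omega^{N_0}$ is injective over $M_0$. By the Fitting decomposition for $\varphi$, the colimit is an $M_0$-direct summand of $\Omega^{N_0}$.
\end{proof}

\section{The Realization Theorem}\label{s:real}
\subsection{Setup}\label{ss:setup}
\subsubsection{}
In this section $G=\PGL_2(F)$ and $p$ is odd. The latter is automatic if $\mu_p(F)=1$. Let $B=TU$ be upper triangular and $K=\PGL_2(\mathcal O)$. Let $I$ be the standard Iwahori subgroup and $I_1$ its pro-$p$ radical. Put
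\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Pi=\begin{pmatrix}0&1\\\varpi&0\end{pmatrix},\qquad
z=s\Pi,\qquad K'=I\rtimes\langle\Pi\rangle.
\]
Then $G=K*_IK'$. We have $T=T_0\times z^\ZZ$ with $T_0=H\times T_1$, where $H\cong\FF_q^\times$ and $T_1\cong1+\varpi\mathcal O$.

We abbreviate $i=i_B^G$, $\L=\L(U,-)$ and $O=\L^{-d}(U,-)$. The map $\epsilon$ in \eqref{eq:GL} is induced by restriction to the closed cell, so it is the counit of the adjunction $\L\dashv i$.

\begin{lem}\label{lem:ext}
\begin{enumerate}[label=(\alph*)]
\item If $\Omega\in\Rep_k(G)$ is locally injective, then $\Ext_G^j(-,\Omega)=0$ for $j\ge2$.
\item If $J\in\Rep_k(T)$ is injective over $T_0$, then $\Ext_T^j(-,J)=0$ for $j\ge2$.
\item If $\mu_p(F)=1$, then $\Ext_{T_0}^j=0$ for $j>d$ and $\Ext_T^j=0$ for $j>d+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Use Frobenius reciprocity and the exact sequences
\begin{gather*}
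0\to\ind_I^GX\to\ind_K^GX\oplus\ind_{K'}^GX\to X\to0,\\
0\to\ind_{T_0}^TW\to\ind_{T_0}^TW\to W\to0.
\end{gather*}
For (c), note also that $T_1\cong\ZZ_p^d$.
\end{proof}

\subsection{Injective hulls with minimal ordinary part}\label{ss:hull}
\subsubsection{}\label{sss:hecke}
For a representation $X$ of $K$, define an operator on $X^{I_1}$ by
\[
Sv=\sum_{a\in\FF_q}\begin{pmatrix}1&[a]\\0&1\end{pmatrix}sv.
\]
It sends the $\chi$-eigenspace of $H$ to the $\chi^{-1}$-eigenspace. On the $\chi$-eigenspace, the quadratic relation reads $S^2=0$ if $\chi^2\neq1$, and $S^2=-\chi(-1)S$ if $\chi^2=1$.

If $X$ is a representation of $G$, then $\varphi=S\Pi$ on $X^{I_1}$. By the Iwahori decomposition, each vector fixed by $T_1U(\mathcal O)$ is sent into $X^{I_1}$ by a power of $\varphi$. Hence
\begin{equation}\label{eq:socle}
O(X)^{T_1}\cong\varinjlim_\varphi X^{I_1}.
\end{equation}

\begin{prop}\label{prop:hull}
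Every admissible representation $X$ of $G$ embeds into a locally injective $\Omega$ such that $O(X)\to O(\Omega)$ is an injective hull over $T_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:inj} and \eqref{eq:socle}, it suffices to make $\varphi$ nilpotent on $\Omega^{I_1}/X^{I_1}$.

Embed $X|_K$ into an admissible injective $K$-representation $\Omega$. Put $E=\Omega^{I_1}/X^{I_1}$, with eigenspaces $E_\chi$. We have $\dim E_\chi=\dim E_{\chi^{-1}}$. Indeed, for $X^{I_1}$ this symmetry is given by $\Pi$. For $\Omega^{I_1}$ it holds because $\Hom_K(-,\Omega)$ is exact and $\Ind_I^K\chi$ and $\Ind_I^K\chi^{-1}$ have the same semisimplification.

After adding injective summands to $\Omega$, we may assume:
\begin{enumerate}[label=(\roman*)]
\item if $\chi^2\ne1$, then $S$ is not injective on $E_\chi$;
\item if $\chi^2=1$, then $\dim\ker(S|E_\chi)\ge\dim S(E_\chi)$.
\end{enumerate}
For (i), add the regular representation $\mathcal C^\infty(K)$. It contains a $\chi^{-1}$-eigenvector $v$ supported on $I$, and $Sv\neq0=S^2v$. For (ii), add copies of the injective hull of $\chi\circ\det$. If $\chi'^2=1$, then $\Ind_I^K\chi'$ is the sum of $\chi'\circ\det$ and a twisted Steinberg representation. So each copy adds one line killed by $S$ to $E_\chi$, and adds nothing to the other quadratic eigenspace.

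Next we construct an involution $\pi$ of $E$ with $\pi E_\chi=E_{\chi^{-1}}$ and $S\pi$ nilpotent.

If $\chi^2=1$, then $E_\chi=S(E_\chi)\oplus\ker(S|E_\chi)$. By (ii), there is an involution carrying the first summand into the second. Then $(S\pi)^2=0$ on $E_\chi$.

If $\chi^2\neq1$, then $S^2=0$ on $E_\chi\oplus E_{\chi^{-1}}$. So there are bases $(e_j)$ of $E_\chi$ and $(f_j)$ of $E_{\chi^{-1}}$, indexed by $j\in\ZZ/r$, with $Se_j\in\{0,f_j\}$ and $Sf_j\in\{0,e_j\}$. Let $\pi$ exchange $e_j$ and $f_{j+1}$. Then $S\pi e_j\in\{0,e_{j+1}\}$ and $S\pi f_{j+1}\in\{0,f_j\}$. By (i), the value $0$ occurs in each of the two cycles, so $S\pi$ is nilpotent.

Choose an $H$-equivariant splitting $\Omega^{I_1}=X^{I_1}\oplus E$. The $I$-representation $X+\Omega^{I_1}=X\oplus E$ becomes a representation of $K'$ if we let $\Pi$ act on $E$ by $\pi$. Let $\Omega'$ be its injective hull over $K'$. Since $K'/I_1$ has order prime to $p$, we have $\Omega'^{I_1}=\Omega^{I_1}$. Thus $\Omega$ and $\Omega'$ are both injective hulls of $X\oplus E$ over $I$. Identify them by an $I$-isomorphism which is the identity on $X\oplus E$. This gives the required action of $G=K*_IK'$ on $\Omega$.
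\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{ss:proof}
Assume $d\ge2$ and $\mu_p(F)=1$, and fix an admissible $Y\in\D^{[-d,0]}(T)$. Clearly (a) implies (b). If $Y=\L C$, the unit $C\to i\L C$ yields a section of $\epsilon$. So (b) implies (c).

\begin{lem}\label{lem:tower}
Assume either (b), or that (c) holds and $Y$ lies in $d-1$ consecutive degrees. Put $E_1=Y^\sharp[d]$ and $E_{m+1}=E_m^\sharp[d-1]$. For each $m\ge1$ there is an admissible $C_m\in\D^{\le0}(G)$ with $\L C_m\cong Y\oplus E_m$.
\end{lem}
\begin{proof}
Take $C_1=iY$. Given $C_m$, let $\mathrm{pr}\colon\L C_m\to E_m$ be the projection and let $f\colon C_m\to iE_m$ be its adjoint. Let $C_{m+1}$ be the fibre of $f$. It is admissible, and it lies in $\D^{\le0}(G)$ because $E_m\in\D^{\le-d}(T)$.

Apply the octahedral axiom to $\epsilon\circ\L f=\mathrm{pr}$, using \eqref{eq:GL} for $E_m$. We get a distinguished triangle
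\begin{equation}\label{eq:tower}
E_{m+1}\longrightarrow\L C_{m+1}\xrightarrow{\ r\ }Y\longrightarrow E_{m+1}[1],
\end{equation}
where $r$ is compatible with the maps to $\L C_m$. It remains to split it.

Suppose that $Y$ lies in $d-1$ consecutive degrees. We have $E_{m+1}[1]=Y'[s]$, where $s\ge2d$ and $Y'$ lies in the same degrees as $Y$. The relevant $\Ext$-groups have degree at least $2d-(d-2)=d+2$. They vanish by Lemma~\ref{lem:ext}(c).

Suppose instead that $Y=\L C$. We construct inductively a map $g_m\colon C\to C_m$ such that $\L g_m$ is the inclusion of the summand $Y$. Let $g_1$ be the unit. The map $fg_m$ is adjoint to $\mathrm{pr}\circ\L g_m=0$, so $g_m$ lifts to $g_{m+1}\colon C\to C_{m+1}$. We have $\L g_m\circ r\circ\L g_{m+1}=\L g_m$, and $\L g_m$ is a split monomorphism. Hence $\L g_{m+1}$ is a section of $r$.
\end{proof}

\begin{lem}\label{lem:push}
Let $a\le-1$, and let $C\in\D^{[a,0]}(G)$ be admissible with $\L C\cong Y\oplus E$. Assume that $a\le-2$ or $E=0$. Then there is an admissible $C'\in\D^{[a+1,0]}(G)$ with $\L C'\cong Y\oplus E'$, together with a distinguished triangle
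\[
E'\longrightarrow E\longrightarrow J[d-a]\xrightarrow{\ +\ }
\]
in which $\H^{a-d}E\to J$ is an injective hull over $T_0$.
\end{lem}
\begin{proof}
Embed $\H^aC$ into $\Omega$ as in Proposition~\ref{prop:hull}, and put $J=O(\Omega)$. By Lemma~\ref{lem:ext}(a), we have $\Hom(\tau^{>a}C,\Omega[1-a])=0$. So the embedding extends to a map $h\colon C\to\Omega[-a]$. Its fibre $C'$ is admissible and lies in degrees $[a+1,0]$.

We have $\L C\in\D^{\ge a-d}(T)$ and $\H^{a-d}\L C=O(\H^aC)$. Since $a-d<-d$, this group equals $\H^{a-d}E$. By Lemma~\ref{lem:inj}, $\L h$ is a map $Y\oplus E\to J[d-a]$, and it induces an injective hull in degree $a-d$.

It remains to see that $\L h$ vanishes on $Y$. If $a\le-2$, the relevant $\Ext$-groups have degree at least $-a\geq 2$, and Lemma~\ref{lem:ext}(b) applies. If $E=0$, then $J=0$.
\end{proof}

\subsubsection{}
We now deduce (a) under either hypothesis of Lemma~\ref{lem:tower}. Since $d\ge2$, we can choose $m$ with $E_m\in\D^{\le-2d-2}(T)$. Start with $C=C_m$ and a sufficiently negative $a$, and apply Lemma~\ref{lem:push} repeatedly, increasing $a$ by one each time.

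The steps with $a<-d-2$ preserve the condition $E\in\D^{\le-2d-2}(T)$. On reaching $a=-d-2$ we also have $E\in\D^{\ge-2d-2}(T)$. So $E$ is then a single representation $W_0$ in degree $a-d$.

From then on, at $a=-d-2+j$, the complex $E$ is a representation $W_j$ in degree $a-d$, and $W_{j+1}$ is the cokernel of an injective hull of $W_j$ over $T_0$. By Lemma~\ref{lem:ext}(c), $W_d$ is injective over $T_0$. Hence the step $a=-2$ produces $E'=0$.

The step $a=-1$ is therefore allowed. It yields an admissible representation $V$ with $\L V\cong Y$.\qed

\begin{cor}\label{cor:real}
Let $W$ be an admissible representation of $T$ and let $0\le j\le d$. Assume that $W$ and $W^\sharp$ have no common constituent, or that $W$ is injective over $T_0$. Then $W[j]\cong\L(U,V)$ for an admissible representation $V$.
\end{cor}
\begin{proof}
It suffices to show $\Ext_T^{d+1}(W,W^\sharp)=0$. In the first case, decompose both representations into generalized eigenspaces for $H\times z^\ZZ$. All $\Ext$-groups between eigenspaces for distinct characters vanish. In the second case use Lemma~\ref{lem:ext}(b).
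\end{proof}

\section{Tate Cohomology}\label{s:tate}
\subsection{The comparison theorem}
Let $G$ be any reductive group and $P=MN$ a parabolic subgroup. For a closed normal subgroup $A$ of a $p$-adic Lie group, $\L_A$ denotes the left adjoint of inflation from the quotient by $A$. These functors are transitive. They commute with restriction to closed subgroups containing $A$ \cite[Theorem~3.2.3, Proposition~3.2.19]{He1}. By definition, $\L(N,V)=\L_N(V|_P)$.

\begin{thm}\label{thm:smith}
Let $\sigma\in M$ have order $p$ and no non-zero fixed vector on $\Lie N$. Let $X\in\D(P)$ be bounded. Over $k[\sigma]$, the cone of $X\to\L_NX$ is isomorphic to a bounded complex of free modules. In particular, $\widehat\H^*(\sigma,X)\cong\widehat\H^*(\sigma,\L_NX)$ as representations of the centralizer of $\sigma$ in $M$.
\end{thm}
\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. Refine the lower central series of $N$ to a $\sigma$-stable series with quotients $\QQ_p(\zeta)$, on which $\sigma$ acts by $\zeta$. By transitivity and restriction, we may replace $P$ by $\widetilde N=N\rtimes\langle\sigma\rangle$ with $N=\QQ_p(\zeta)$. Consider the abstract subgroups
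\[
\Gamma_0=\ZZ[\zeta]\subseteq\Gamma=\ZZ[\zeta,1/p]\subseteq N,\qquad\widetilde\Gamma=\Gamma\rtimes\langle\sigma\rangle.
\]
Our map factors as $X\xrightarrow{\alpha}k\otimes^{\mathbf L}_{k[\Gamma]}X\xrightarrow{\beta}\L_NX$.

We claim that $\beta$ is an isomorphism. This means that
\[
\Hom_{\D(\widetilde N)}(X,W)\longrightarrow\Hom_{\D(k[\widetilde\Gamma])}(X,W)
\]
is bijective for all $W\in\D(k[\sigma])$. With $N_0=\ZZ_p[\zeta]$, the object $\ind_{N_0}^{\widetilde N}k$ is a compact generator of $\D(\widetilde N)$ \cite{Schn}. So it suffices to treat this $X$. Its restriction to $\widetilde\Gamma$ is $\ind_{\Gamma_0}^{\widetilde\Gamma}k$. The map thus becomes restriction from the continuous cohomology of $\ZZ_p^{p-1}$ to the cohomology of $\ZZ^{p-1}$, with trivial coefficients. This is an isomorphism.

It remains to study $\alpha$. The group $\widetilde\Gamma_j=p^{-j}\Gamma_0\rtimes\langle\sigma\rangle$ acts crystallographically on $\mathbb E=\Gamma\otimes\mathbb R$. The points with non-trivial stabilizer form the discrete set $\mathbb E_j=(1-\zeta)^{-1}p^{-j}\Gamma_0$. Choose an equivariant triangulation having these points among its vertices.

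The relative chain complex $C_*(\mathbb E,\mathbb E_j;k)$ consists of free $k[\widetilde\Gamma_j]$-modules in degrees $0,\dots,p-1$. Its only homology is $\mathfrak I_j=\ker(k[\mathbb E_j]\to k)$, in degree one. So $\mathfrak I_j$ has projective dimension at most $p-2$. Since $\bigcup_j\mathbb E_j=\Gamma$, the module $\mathfrak I=\ker(k[\Gamma]\to k)$ has flat dimension at most $p-2$ over $k[\widetilde\Gamma]$.

Apply $k\otimes^{\mathbf L}_{k[\Gamma]}-$ to the triangle $\mathfrak I\otimes_kX\to k[\Gamma]\otimes_kX\to X$. The second arrow becomes $\alpha$. The first term becomes a bounded complex of flat $k[\sigma]$-modules, and these are free.
\end{proof}

\begin{cor}\label{cor:smith}
Let $G=\PGL_2(F)$, suppose that $\zeta\in F$ has order $p$, and put $\sigma=\diag(\zeta,1)$. For every representation $V$, the $T$-representation $\widehat\H^0(\sigma,\L(U,V))$ is isomorphic to its Weyl conjugate. In particular, if $\L(U,V)\cong\chi[j]$ for a character $\chi$, then $\chi^2=1$.
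\end{cor}
\begin{proof}
The normalizer of $T$ normalizes $\langle\sigma\rangle$, so it acts on $\widehat\H^0(\sigma,V)$. Moreover, $\widehat\H^0(\sigma,\chi[j])\cong\chi$.
\end{proof}

Taking $\chi^2\notin\{1,\varepsilon_F\}$, we see that (c) does not imply (a) in Theorem~\ref{thm:1} when $\mu_p(F)\neq1$.

\section{Applications}\label{s:appl}
\subsection{Characters in each degree}
\subsubsection{}\label{sss:rankone}
Let $G$ have semisimple rank one, let $P=MN$ be minimal, and put $n=\dim N$. By \cite{AHHV}, a non-supersingular irreducible admissible representation is of the form $i_P^G\tau$, $e(\tau)$ or $i_P^G\tau/e(\tau)$. Here $e(\tau)$ is an extension of $\tau$ to $G$ on which $N$ acts trivially.

By \S\ref{sss:GL}, the Jacquet modules of the first two lie in degrees $\{-n,0\}$ and $\{0\}$. The inclusion $e(\tau)\to i_P^G\tau$ is an isomorphism on $\L^0$, so the Jacquet module of the third lies in degree $-n$. Hence an irreducible admissible $V$ with $\L^{-j}(N,V)\neq0$ for some $0<j<n$ is supersingular.

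\begin{thm}\label{thm:every}
Let $G=\PGL_2(F)$ with $\mu_p(F)=1$, and let $0<j<d$. Every character $\chi$ of $T$ is a constituent of $\L^{-j}(U,V)$ for an irreducible admissible supersingular $V$.
\end{thm}
\begin{proof}
Put $J_\chi=\chi\otimes\mathcal C^\infty(T_1)$, where $T$ acts on the second factor through its projection to $T_1$. Apply Corollary~\ref{cor:real} to $J_\chi$, and then Lemma~\ref{lem:dev} and \S\ref{sss:rankone}.
\end{proof}

\subsection{Jacquet modules of large length}\label{ss:unbounded}
We use the notation of \S\ref{ss:setup}. By \cite{Schr,Wu}, for $F\neq\QQ_p$ no irreducible supersingular representation of $\GL_2(F)$ with central character is finitely presented.

\begin{thm}\label{thm:unbounded}
Let $G=\PGL_2(F)$ with $d\ge2$ and $p$ odd. For each $m$, there is an irreducible admissible supersingular $V$ such that $\L^{-1}(U,V)$ has at least $m$ distinct constituents.
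\end{thm}
\begin{proof}
We work over a finite field $k_0\supseteq\FF_q$ with at least $m+3$ elements. Let $\mathcal X$ be the set of characters $\chi\colon T\to k_0^\times$ with $\chi(z)\neq\pm1$. Each character of $H$ has at least $m$ extensions in $\mathcal X$.

Put $X_\chi=i(J_\chi)$ and $X=\bigoplus_{\chi\in\mathcal X}X_\chi$. Then $O(X)=\bigoplus J_\chi^\sharp$ is injective over $T_0$. So Proposition~\ref{prop:hull} gives a locally injective $\Omega\supseteq X$ with $O(\Omega)=O(X)$. Let $X_0\subseteq\Omega^{I_1}$ be the sum of its one-dimensional subrepresentations. These do not lie in $X$, by the choice of $\mathcal X$.

\emph{Step 1: modifications.}
Call a $G$-action on the space $\Omega$ a \emph{modification} if $I$ acts as before, and each element of $K\cup K'$ acts as before on $X+\Omega^{I_1}$. Each modification is locally injective, contains $X$, and has the same $X_0$. By \eqref{eq:socle}, it satisfies $O(\Omega)=O(X)$. Put
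\[
A=\Omega/(X_0\oplus X),\qquad\Omega_\chi=\Omega\Big/\Bigl(X_0\oplus\bigoplus_{\chi'\neq\chi}X_{\chi'}\Bigr).
\]
We have $A\neq0$, because $\L^0\Omega=0\neq\L^0X$. We have $O(A)=0$, because $\L^{1-d}(X_0\oplus X)=0$.

A character $\xi$ of $G$ is quadratic, so $\Ext^1_G(\xi,X_\chi)=\Ext^1_T(\xi,J_\chi)=0$. Also $\Ext_G^1(\xi,X_0)=0$, since $G$ has a perfect normal subgroup of $2$-power index. Hence $A$ contains no character. By the list in \S\ref{sss:rankone}, each irreducible $V\subseteq A$ becomes over $k$ a finite direct sum of Galois conjugate supersingular representations. In particular, $V$ is not finitely presented.

Let $\mathcal B$ be the set of pairs $(\chi,v)$, with $v\in\Omega_\chi^{I_1}$, such that $\langle Gv\rangle\cap X_\chi\neq0$. It is a subset of a finite set which does not depend on the modification. Fix a modification for which $\mathcal B$ is maximal.

Membership in $\mathcal B$ is witnessed by finitely many words in $K\cup K'$. So there is a finite-dimensional $W\supseteq\Omega^{I_1}$ such that no pair leaves $\mathcal B$ under a further modification which changes nothing on $W$.

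\emph{Step 2: relations.}
Fix an irreducible $V\subseteq A$ and $0\neq v\in V^{I_1}$. Put $K_n=K'$ for even $n$ and $K_n=K$ for odd $n$. Define $V_0=\langle K_0v\rangle$ and $V_n=\langle K_nV_{n-1}\rangle$, and for $n\geq1$ put
\[
R_n=\ker\bigl(\ind_I^{K_{n+1}}(V_n/V_{n-1})\longrightarrow V_{n+1}/V_{n-1}\bigr).
\]
We claim that infinitely many $R_n$ are non-zero. Suppose that $R_n=0$ for $n>l$, and consider the finitely presented representation
\[
\widetilde V=\operatorname{coker}\bigl(\ind_I^GV_l\longrightarrow\ind_{K_l}^GV_l\oplus\ind_{K_{l+1}}^GV_{l+1}\bigr).
\]
For $n>l$, the space $V_{n+1}$ is the pushout of $\ind_I^{K_{n+1}}V_n\leftarrow\ind_I^{K_{n+1}}V_{n-1}\to V_{n-1}$. So $V_{l+1}\to\widetilde V$ extends to compatible $K_n$-maps $V_n\to\widetilde V$. These give an inverse of $\widetilde V\to V$, a contradiction.

Hence there are $K_*\in\{K,K'\}$ and an irreducible $K_*$-representation $\rho$ which is a quotient of $R_n$ for infinitely many $n$ with $K_{n+1}=K_*$. Let $\eta$ be a character of $B\cap K_*=B\cap I$ which is a quotient of $\rho$. For each $\chi\in\mathcal X$ with $\chi|_H=\eta|_H$, we have $\rho\hookrightarrow\Ind_{B\cap K_*}^{K_*}\eta\subseteq X_\chi$.

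\emph{Step 3: for these $\chi$, the inclusion $V\subseteq A$ does not lift to $\Omega_\chi$.}
Suppose that $\iota$ is a lift. Then $(\chi,\iota v)\notin\mathcal B$. Enlarge $W$ so that it is $K_*$-stable, and let $\ol W$ be its image in $A$. Choose $n$ as in Step 2 with $\ol W\cap V\subseteq V_{n-1}$.

Since $\Omega$ is injective over $K_*$, the map $R_n\to\rho\hookrightarrow X_\chi$ extends to a $K_*$-map $\tilde f\colon\ind_I^{K_*}(V_n/V_{n-1})\to\Omega$. The corresponding $I$-map on $V_n/V_{n-1}$ extends to $A/(V_{n-1}+\ol W)$. Composing with the projection from $\Omega$, we get $f\in\operatorname{End}_I(\Omega)$.

The map $\phi=1+f$ is the identity on $\Omega^{I_1}$, so it is injective, and it is bijective by admissibility. It is also the identity on $X+W$ and on the preimage of $V_{n-1}$. Let $g\in K_*$ act by $\phi^{-1}g\phi$, and leave the action of the other group unchanged. This is a modification under which no pair leaves $\mathcal B$.

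For the new action, $\iota v$ still generates $\iota V_n$, because $K_*$ is only applied inside $\iota V_{n-1}$ in the construction of $V_n$. Choose $r=\sum g_j\otimes w_j\in R_n$, with $w_j\in V_n$, such that $x=\tilde f(r)\in X_\chi$ is non-zero. Then $w=\sum g_jw_j$ lies in $V_{n-1}$, and in $\Omega_\chi$ we have
\[
\sum_j\phi^{-1}g_j\phi(\iota w_j)=\phi^{-1}(\iota w+x)=\iota w+x.
\]
So $\iota v$ now generates $x$. This contradicts the maximality of $\mathcal B$.

Since $\L^0V=0$, Step 3 gives $\Hom_T(\L^{-1}V,J_\chi)=\Ext_G^1(V,X_\chi)\neq0$ for at least $m$ characters $\chi$. By \eqref{eq:formula}, $\L^{-1}$ commutes with extension of scalars. The characters $\chi$ are defined over $k_0$, so they occur for each irreducible summand of $V\otimes_{k_0}k$.
\end{proof}

\subsection{Groups of higher rank}
\subsubsection{}
We recall the classification of \cite{AHHV}. An irreducible admissible representation has the form $I(Q_0,\tau,Q)$, where $Q_0\subseteq Q\subseteq Q_0(\tau)$ are standard parabolic subgroups and $\tau$ is a supersingular representation of the Levi factor of $Q_0$. The simple roots of $Q_0(\tau)$ outside $Q_0$ are orthogonal to those of $Q_0$.

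The representation $\tau$ extends to a representation $e_Q(\tau)$ of the Levi factor of $Q$, trivial on the unipotent radical of $Q_0$. This extension is not supersingular unless $Q=Q_0$. The constituents of $i_Q^Ge_Q(\tau)$ are the $I(Q_0,\tau,Q')$ with $Q\subseteq Q'\subseteq Q_0(\tau)$, each occurring once.

Finally, supersingular is equivalent to supercuspidal. By Lemma~\ref{lem:dev}, the induction of an admissible representation from a proper parabolic subgroup therefore has no supersingular constituent.

\begin{lem}\label{lem:ss}
Assume that the relative root system of $G$ is irreducible of rank at least two. Let $P=MN$ be maximal, and let $V$ be irreducible, admissible and not supersingular. Suppose that $\L^j(N,V)$ has a supersingular constituent. Then $V\cong i_Q^G\tau$ with $Q$ maximal and $\tau$ supersingular, and $j\in\{0,-\dim N\}$.
\end{lem}
\begin{proof}
Let $Q=LU$ be a proper parabolic subgroup and $\pi$ an irreducible admissible representation of $L$. Apply \S\ref{sss:GL} to $\L(N,i_Q^G\pi)$. A graded piece can have a supersingular constituent only if $M\subseteq w^{-1}Qw$. Then $w^{-1}Lw=M$ and $w^{-1}Qw\in\{P,\ol P\}$. The piece is then a twisted conjugate of $\pi$, in degree $0$ or $-\dim N$.

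Write $V=I(Q_0,\tau,Q)$. If $Q_0$ is maximal, then $Q_0(\tau)=Q_0$ by irreducibility of the root system, and we are done.

Otherwise, we claim that the cohomology of $\L(N,i_{Q'}^Ge_{Q'}(\tau))$ has no supersingular constituent for any $Q'$ between $Q_0$ and $Q_0(\tau)$. For $Q'\neq G$ this follows from the first paragraph. If $Q'=G$, then $Q_0$ is minimal and all root groups act trivially on $e_G(\tau)$. The Jacquet module is then $e_G(\tau)|_M$, which is not supersingular. By descending induction on $Q'$, the same conclusion holds for each $I(Q_0,\tau,Q')$. This contradicts the hypothesis on $V$.
\end{proof}

\begin{thm}\label{thm:general}
Let $G$ be isotropic, simply connected and almost simple. Assume that some relative root group has dimension at least two; this excludes only the split groups over $\QQ_p$. Then $\L^{-1}(N,V)\neq0$ for some maximal parabolic subgroup $MN$ and some irreducible admissible supersingular $V$.
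\end{thm}
\begin{proof}
Order the simple roots $\alpha_1,\dots,\alpha_r$ so that each initial segment is connected and $\dim U_{\alpha_1}\ge2$. Let $M_j$ be the Levi subgroup attached to the first $j$ roots. For $j\geq1$, every maximal parabolic subgroup of $M_j$ has a unipotent radical of dimension at least two.

\emph{Step 1: a locally injective representation.}
By \cite{BH}, $G$ has a torsion-free cocompact lattice $\Gamma$. Its rational cohomology vanishes outside degrees $0$ and $r$ \cite{Ca}, and its Euler characteristic is non-zero \cite[\S3.3]{Se}. After passing to a subgroup of finite index, we may therefore assume $\H_r(\Gamma,\QQ)\neq0$. Then also $\H_r(\Gamma,k)\ne0$.

The representation $\Omega_r=\mathcal C^\infty(\Gamma\backslash G)$ is locally injective, because compact open subgroups act freely on $\Gamma\backslash G$ with finitely many orbits. A non-zero top-dimensional cycle on the quotient of the building is an Iwahori-fixed vector on which each simple Hecke operator acts by $-1$. So, for the minimal parabolic subgroup, $\varphi$ acts on this vector by $\pm1$.

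Let $\Omega_j$ be the only cohomology group of the Jacquet module of $\Omega_r$ for the standard parabolic subgroup with Levi factor $M_j$. By Lemma~\ref{lem:inj} it is locally injective. By transitivity, $\Omega_{j-1}$ is a twist of the ordinary part of $\Omega_j$. By \eqref{eq:formula}, $\Omega_0\neq0$.

We show by induction on $j\ge1$ that $\Omega_j$ has a supersingular constituent whose $\L^{-1}$ is non-zero for some maximal parabolic subgroup of $M_j$. If $N$ is the unipotent radical of such a subgroup, then $\L^0(N,\Omega_j)=0$. So for each subrepresentation $E\subseteq\Omega_j$ there is a surjection
\begin{equation}\label{eq:surj}
\L^{-1}(N,\Omega_j/E)\twoheadrightarrow\L^0(N,E).
\end{equation}

\emph{Step 2: the case $j=1$.}
Let $P=M_0N\subseteq M_1$ be the standard minimal parabolic subgroup and $W=\Ord_P\Omega_1$. Let $\mathcal K$ and $E$ be the kernel and image of the counit $i_{\ol P}^{M_1}W\to\Omega_1$. Then $\Ord_P\mathcal K=0$.

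Suppose that $\mathcal K$ contains a non-zero function supported on the open cell $\ol PN$. Its support lies in $\ol PN_0$ for some compact open $N_0\le N$. Taking $N_0$-invariants in its $N_0$-span, we find a non-zero vector $1_{N_0}\otimes w\in\mathcal K$. But $\varphi(1_{N_0}\otimes w)=1_{N_0}\otimes zw$, contradicting $\Ord_P\mathcal K=0$.

For $x\in N$ and $f\in\mathcal K$, the function $(x-1)f$ is supported on the open cell, so it vanishes. Hence the normal subgroup $M_1'$ generated by $N$ acts trivially on $\mathcal K$. In particular, all values $f(1)$ are fixed by $M_0\cap M_1'$. This group has an infinite compact subgroup, so it acts non-trivially on the non-zero locally injective representation $W$. Therefore
\[
\L^0(\ol N,E)=W/\{f(1)\mid f\in\mathcal K\}\neq0.
\]
We conclude by \eqref{eq:surj}, Lemma~\ref{lem:dev} and \S\ref{sss:rankone}.

\emph{Step 3: the case $j\ge2$.}
By induction and Lemma~\ref{lem:dev}, $\Omega_j$ has a constituent $\pi=E/E'$ whose ordinary part with respect to $M_{j-1}$ has a supersingular constituent. By adjunction, $\pi$ is not supersingular. Lemma~\ref{lem:ss} gives $\pi\cong i_Q^{M_j}\tau$ with $Q$ maximal and $\tau$ supersingular.

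Let $N$ be the unipotent radical of $Q$. Then $\L^0(N,E)$ surjects onto $\tau$. By \eqref{eq:surj} and Lemma~\ref{lem:dev}, $\tau$ is a constituent of $\L^{-1}(N,V)$ for a constituent $V$ of $\Omega_j$. Since $\dim N\ge2$, Lemma~\ref{lem:ss} shows that $V$ is supersingular.
\end{proof}

\end{document}
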